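# Solving Several Mazes with One Sequence of Moves is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blind robot in a grid maze executes a fixed sequence of compass moves, and stays in place whenever a move runs into a wall. In the simultaneous maze solving problem we are given several mazes, each with a start and a goal. We ask for one sequence that leaves the robot on its goal in all of them.

Panconesi, Posta and Giacchini showed that this problem is NP-hard, and that it is PSPACE-hard if mazes may also contain holes that destroy the robot. Without holes, a robot can walk back from every position, and the exact complexity has remained open.

We show that the problem is PSPACE-complete without holes, already for mazes with seven columns, and that shortest solutions can be exponentially long. We also locate a sharp boundary. When the goal is a corner of a common board, a solution always exists. When the goal is the cell next to that corner, the problem is PSPACE-complete.

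## 1 Introduction

A controller that cannot observe its environment must commit to a single sequence of commands, which has to succeed in every environment it may face. This is the situation of a robot without sensors, and of a swarm of particles steered by one external field. Grid mazes are a basic model for such settings. The commands are the four compass moves, and a move into a wall has no effect.

In the *simultaneous maze solving problem* (SMS), each of several robots is placed in its own maze, and all of them receive the same commands. We ask whether some sequence ends with every robot on its goal. Panconesi, Posta and Giacchini [8] proved that SMS is NP-hard. They obtained PSPACE-hardness after adding *holes*, namely cells that a robot can enter but never leave. This leaves the problem with walls alone between NP-hardness and membership in PSPACE.

The obstacle is that walls cannot punish a mistake. Hardness proofs for intersections of automata use dead states to reject ill-formed words, and holes play this role in a maze. In a maze without holes, the goal remains reachable whatever the robot has done. As the following example shows, this is no longer true for two robots.

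**Example 1.** Consider a horizontal corridor with cells $0,1,2,3$, and two copies of it in which the robots start at $0$ and at $2$. The word $\mathsf{EE}$ takes them to $2$ and $3$. After $\mathsf{EEE}$, both stand on cell $3$. Each of them can still reach every cell, but they will never again stand on different cells. Thus, if their goals differ, the third move is fatal. ◀

In this work we show that such coincidences can replace holes, and we prove that SMS is PSPACE-complete. The proof also yields instances whose shortest solutions are exponentially long, and it applies when all robots share a single maze.

We then examine the role of the goal. Funke, Nusser and Storandt [5] studied mazes whose goal is a corner of the board, and such mazes can always be solved simultaneously. We show that moving the goal by one cell makes the problem PSPACE-complete.

**Related Work.** The closest work is [8], discussed above. There, a maze may have several accepting cells. Our mazes have one, so our lower bounds apply to that formulation as well. The work in [5] concerns short solving sequences for mazes with a corner goal, and gives hardness results and a cubic upper bound on the length needed to visit the goal. David and Tiba [4] study the visiting problem for mazes in the infinite square lattice.

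SMS is a special case of non-emptiness for an intersection of deterministic automata, which is PSPACE-complete [7]. Hardness persists for inverse automata [2], but there an undefined transition rejects the word, just as a hole does. The principle that merged states can never be separated is standard in automata theory. Our contribution is to build a computation from it within the geometry of a grid.

Uniformly controlled particles have also been studied in two other forms. When particles block each other, relocating a particle is PSPACE-complete [3]. Our robots do not interact, so those gadgets are unavailable. When particles may share a cell, as they do here, the objective studied in [1] is to gather them, so merging is desirable rather than fatal.

**Paper organization.** Section 2 defines the problem, and Section 3 gives its basic properties. In Section 4 we prove that SMS is PSPACE-complete. In Section 5 we move the goal next to the corner. Section 6 derives two extensions and lists open problems.

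## 2 Preliminaries

We write $[a,b]$ for the set of integers between $a$ and $b$. The *moves* are the vectors $\mathsf N=(0,1)$, $\mathsf S=(0,-1)$, $\mathsf E=(1,0)$ and $\mathsf W=(-1,0)$. The first two are *vertical* and the last two are *horizontal*. A *word* is a finite sequence of moves. The *displacement* $(X(w),Y(w))$ of a word $w$ is the sum of its moves.

A *maze* is a finite nonempty set $M\subseteq\mathbb Z^2$ of *free cells* that is connected by moves. All other cells are *walls*. For $c\in M$ and a move $a$, we define
$$\delta_M(c,a)=\begin{cases}c+a&\text{if }c+a\in M,\\ c&\text{otherwise,}\end{cases}$$
and we extend $\delta_M$ to words in the usual way.

A *robot* is a triple $(M,s,g)$, where $M$ is a maze, $s\in M$ is the *start*, and $g\in M$ is the *goal*. An *instance* is a finite set of robots. A word $w$ *solves* the instance if $\delta_M(s,w)=g$ for each of its robots $(M,s,g)$. The problem SMS is to decide whether a given instance is solved by some word.

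**Remark 2 (Representation).** A maze is given as a bit matrix. Several robots may have the same maze. We then picture them in one copy of it, but they move independently and may share a cell.

**Remark 3 (Ending versus visiting).** The robots must be on their goals at the end of the word, as in [8]. If each robot only has to visit its goal at some time, then every instance is solvable, since the robots can be treated one after the other.

## 3 Collisions and Corners

Two robots with the same maze *collide* under a word if they stand on the same cell after some prefix of it. From that point on they move together, which gives the following.

**Observation 4.** *If a word solves two robots that have the same maze and distinct goals, then they do not collide under it.*

Most of our collisions arise by pushing two adjacent robots against a wall.

**Observation 5.** *Let $a$ be a move. If two robots with the same maze stand on $c$ and $c+a$, and $c+2a$ is a wall, then $a$ makes them collide.*

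Suppose now that all mazes lie in one rectangular board and share a goal. If this goal is a corner, then no obstruction exists.

**Proposition 6.** *If all mazes of an instance are contained in a rectangle, and every goal is the north-east corner of that rectangle, then the instance is solvable.*

This is the setting of [5], and we claim no novelty for the proposition. For completeness, we prove it in Appendix A.

## 4 Simultaneous Maze Solving is PSPACE-Complete

We now turn to our main result.

**Theorem 7.** *SMS is PSPACE-complete. Hardness holds already when every maze has at most seven columns.*

For the upper bound, we guess a word one move at a time and store only the current cell of each robot. By Savitch's theorem [9], this places SMS in PSPACE.

We prove the lower bound in three steps. Section 4.1 presents the problem from which we reduce. Section 4.2 explains the construction informally, and Section 4.3 gives the details.

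### 4.1 Flip Systems

A *flip system* consists of Boolean variables $x_1,\dots,x_n$ and a finite set $R$ of *rules*. A rule $r$ has an index $v(r)\in[1,n]$ and a *guard* $\gamma_r$, which assigns values to some of the variables other than $x_{v(r)}$. If an assignment agrees with $\gamma_r$, then a *step* by $r$ flips $x_{v(r)}$ and changes nothing else. The *reachability problem* asks, given a flip system and assignments $\alpha,\beta$, whether some sequence of steps leads from $\alpha$ to $\beta$.

We use the following result on nondeterministic constraint logic.

**Theorem 8 (Hearn and Demaine [6]).** *Consider a cubic graph whose edges have weight $1$ or $2$. Call an orientation legal if the total weight entering each vertex is at least $2$. Given the graph and two legal orientations, it is PSPACE-complete to decide whether one can be turned into the other by reversing one edge at a time, with all intermediate orientations legal.*

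**Lemma 9.** *The reachability problem for flip systems is PSPACE-hard.*

*Proof.* Introduce one variable for the direction of each edge. An edge $e$ shares an endpoint with at most four other edges. Consider each orientation of those edges under which both endpoints of $e$ have incoming weight at least $2$, whichever way $e$ points. Add a rule that flips $e$ and has this orientation as its guard. This gives at most $16$ rules per edge. From a legal orientation, the steps are exactly the reversals that preserve legality. ◀

We may assume that every variable is flipped by some rule. Indeed, any other variable is constant. If $\alpha$ and $\beta$ disagree on it, the answer is negative. Otherwise we substitute its value into the guards, discard the rules that contradict it, and repeat.

### 4.2 Overview of the Reduction

Our robots move in groups of two kinds.

- A $2\times2$ *square* of robots cannot be pushed against a wall without a collision. We use one such square to restrict the shape of the word. It allows horizontal moves only at designated heights, which we call *levels*.
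- A *token* is a vertical pair of robots. A horizontal move into a wall leaves it intact, so tokens can store information. A vertical move into a wall causes a collision, so all tokens remain at the same height.

Each variable has a maze with four vertical shafts, called *rooms*, and three tokens. Thus, exactly one room is vacant. Consecutive rooms are separated by a *door*, which is open at selected levels.

The main point is that horizontal moves at a level where a door is open are fatal unless one of the two rooms beside that door is vacant. We let the value of the variable record whether the vacant room is in the western or the eastern half. The middle door then flips the variable, while each outer door tests its value. Every rule gets its own level, at which we open the doors that perform its flip and test its guard.

There is one complication. A successful test may move the vacancy into an outermost room, where it prevents later flips. We therefore give each outer door an additional level, whose only purpose is to bring the vacancy back.

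### 4.3 Reduction from Flip Systems

Fix a flip system and assignments $\alpha,\beta$. The *labels* are the rules, together with the pairs $(j,b)$ for $j\in[1,n]$ and $b\in\{0,1\}$. We identify the labels with the numbers $1,\dots,m$, where $m=|R|+2n$. The *level* of label $\ell$ is the height $3\ell$. Let $H=3m+2$, and note that neither $0$ nor $H$ is a level.

**The control maze.** Define
$$K=\big(\{0\}\times[0,H]\big)\ \cup\ \big([-2,2]\times\{3\ell\mid \ell\in[1,m]\}\big),\qquad C=K+\{0,1\}^2 .$$
For each $c\in\{0,1\}^2$ we add the robot $(C,\,c,\,c+(0,H))$.

**The variable mazes.** For each $j\in[1,n]$ we construct a maze $G_j\subseteq[0,6]\times[0,H+1]$. For $i\in[0,3]$, *room* $i$ is the column $\{2i\}\times[0,H+1]$, all of whose cells are free. For $d\in[1,3]$, *door* $d$ is the column $2d-1$, which lies between rooms $d-1$ and $d$. The doors *carry* labels as follows.

- Door $1$ carries $(j,0)$ and every rule whose guard requires $x_j=0$.
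- Door $2$ carries every rule $r$ with $v(r)=j$.
- Door $3$ carries $(j,1)$ and every rule whose guard requires $x_j=1$.

If door $d$ carries $\ell$, then the cells $(2d-1,3\ell)$ and $(2d-1,3\ell+1)$ are free. All other cells of the doors are walls. Every door carries some label, so $G_j$ is connected. Moreover, no label is carried by two doors of $G_j$.

A *token* consists of two robots. It *stands at height $y$ in column $x$* if its robots are on $(x,y)$ and $(x,y+1)$. We put three tokens in $G_j$. They start at height $0$, one in each room other than room $1+\alpha(x_j)$. Their goals are at height $H$, one in each room other than room $1+\beta(x_j)$, in the same west-to-east order.

This completes the instance, which we denote by $\mathcal I$. Figure 1 illustrates it.

```
 height     C         G_1
   12     ##..##    .#.#.#.
   11     ##..##    .#.#.#.
   10     ......    .#.#...
    9     ......    .#.#...    label (1,1)
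    8     ##..##    .#.#.#.
    7     ......    .#...#.
    6     ......    .#...#.    the rule
    5     ##..##    .#.#.#.
    4     ......    ...#.#.
    3     ......    ...#.#.    label (1,0)
    2     ##..##    .#.#.#.
    1     ##oo##    o#.#o#o
    0     ##oo##    o#.#o#o
```

*Figure 1. The instance for one variable, initially $0$, and one rule with an empty guard. Walls are marked `#` and starts are marked `o`.*

**Clean words.** The following pairs of robots are *critical*:

- the four pairs of control robots that start on adjacent cells;
- the two robots of each token;
- the lower robots of two consecutive tokens in the same maze.

A word is *clean* if no critical pair collides under it. Prefixes of clean words are clean. By Observation 4, every word that solves $\mathcal I$ is clean. We now describe how the robots move under such words.

**Lemma 10.** *If $u$ is clean, then $(X(u),Y(u))\in K$, and every control robot has been translated by $(X(u),Y(u))$. In particular, horizontal moves occur only at levels.*

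*Proof.* We first claim that $(x,y)+\{0,1\}^2\subseteq C$ holds exactly when $(x,y)\in K$. For $x=0$ this is immediate. For $x\neq0$, the square meets a column other than $0$ and $1$. The free cells of such a column are at the heights $3\ell$ and $3\ell+1$, so $y$ is a level. The width of $C$ then gives $x\in[-2,2]$.

We proceed by induction on $u$. Suppose that the control robots occupy $p+\{0,1\}^2$ with $p\in K$, and let $a$ be the next move. If $p+a\in K$, then all four robots move. Otherwise, one of the two cells directly ahead of the square is a wall. By Observation 5, the robot facing that wall collides with the robot behind it, and these two form a critical pair.

Finally, two horizontally adjacent points of $K$ lie at a level. ◀

**Lemma 11.** *If $u$ is clean, then after $u$ every token stands at height $Y(u)$. The tokens of each maze stand in distinct columns, in their initial order. Moreover, all tokens are in rooms immediately before and after every vertical move of $u$.*

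*Proof.* We use induction on $u$, and consider its last move.

A horizontal move is made at a level $3\ell$, by Lemma 10. Rows $3\ell$ and $3\ell+1$ of $G_j$ are identical, so the two robots of a token behave alike. Each token either stays or advances one cell in the direction of the move. Hence tokens cannot pass each other, and consecutive tokens cannot enter the same column without a critical collision.

Now consider a vertical move. A token in a door occupies the heights $3\ell$ and $3\ell+1$ for some $\ell$, and has walls directly above and below it. By Observation 5, its robots would collide. Thus, all tokens are in rooms. The new height belongs to $[0,H]$ by Lemma 10, so all tokens move and remain in their rooms. ◀

**Correspondence with the flip system.** When all tokens are in rooms, each $G_j$ has exactly one *vacant* room. Such a configuration *represents* the assignment in which $x_j=0$ if room $0$ or $1$ of $G_j$ is vacant, and $x_j=1$ otherwise. The starts represent $\alpha$, and the goals represent $\beta$.

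Let $w$ be a clean word with $Y(w)=H$. A *visit* is a maximal nonempty block of consecutive horizontal moves in $w$. By Lemma 10, it takes place at the level of some label, which we call the label of the visit. Since $0$ and $H$ are not levels, every visit is preceded and followed by a vertical move. By Lemma 11, all tokens are in rooms when it begins and when it ends.

**Lemma 12.** *Let $w$ be a clean word with $Y(w)=H$, and consider a visit with label $\ell$. If no door of $G_j$ carries $\ell$, then no token of $G_j$ moves during the visit. If door $d$ carries $\ell$, then the vacant room of $G_j$ is $d-1$ or $d$, both before and after the visit.*

*Proof.* The first assertion holds because the free cells of row $3\ell$ are then pairwise nonadjacent.

For the second, only door $d$ carries $\ell$. Therefore, the only horizontal movement in $G_j$ takes place in the three columns formed by room $d-1$, door $d$ and room $d$. Number these columns $0,1,2$.

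Assume towards a contradiction that both rooms are occupied when the visit begins. The first move changes the set of occupied columns from $\{0,2\}$ to $\{1,2\}$ or to $\{0,1\}$. From $\{1,2\}$, the move $\mathsf E$ causes a critical collision and $\mathsf W$ leads to $\{0,1\}$. Symmetrically, from $\{0,1\}$ the move $\mathsf W$ causes a critical collision and $\mathsf E$ leads to $\{1,2\}$. Hence the door is occupied after every move of the visit. This is impossible, since all tokens are in rooms when the visit ends.

So one of the two rooms is initially vacant, and the three columns contain exactly one token. No token enters or leaves these columns, so one of the two rooms is vacant at the end as well. ◀

We can now prove that the reduction is correct.

**Lemma 13.** *The instance $\mathcal I$ is solvable if and only if $\beta$ is reachable from $\alpha$. Moreover, a solving word of length $t$ yields a sequence of at most $t$ steps from $\alpha$ to $\beta$.*

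*Proof.* Assume that $w$ solves $\mathcal I$. Then $w$ is clean, and $Y(w)=H$ by Lemma 10. Vertical moves do not change the represented assignment, so it suffices to examine each visit using Lemma 12.

- Suppose that the label is $(j,b)$. It is carried only by an outer door of $G_j$. Both rooms beside that door represent the same value, so the assignment does not change.
- Suppose that the label is a rule $r$. If $\gamma_r$ requires $x_j=0$, then door $1$ of $G_j$ carries $r$, so $x_j=0$ before and after the visit. If it requires $x_j=1$, then door $3$ gives $x_j=1$ in the same way. Apart from these mazes, only $G_{v(r)}$ has a door that carries $r$. Thus, the assignment agrees with $\gamma_r$, and only $x_{v(r)}$ can change.

Every visit therefore either preserves the assignment or performs one step. Since the assignment changes from $\alpha$ to $\beta$, we obtain the required sequence.

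Conversely, assume that $\beta$ is reachable from $\alpha$. Call a configuration *resting* if the control square is at a position $(0,y)\in K$, all tokens stand in rooms at height $y$, and the vacant room of every $G_j$ is $1$ or $2$. The initial configuration is resting. Whenever the control square is at $(0,y)$ and all tokens stand in rooms at height $y$, vertical moves take all robots to any height in $[0,H]$ without changing their columns.

At a level, we use the words $\mathsf{EEWW}$ and $\mathsf{WWEE}$. Both return the control square to its previous position. Consider a door that carries the current label and has a vacant room beside it. The word $\mathsf{EEWW}$ leaves the vacancy on the eastern side of this door, and $\mathsf{WWEE}$ leaves it on the western side.

We simulate a step by a rule $r$ from a resting configuration as follows.

1. Go to the level of $r$. Apply $\mathsf{EEWW}$ if $x_{v(r)}$ is to become $1$, and $\mathsf{WWEE}$ otherwise. Since the configuration is resting and the guard holds, every door that carries $r$ has a vacant room beside it. Hence $x_{v(r)}$ receives its new value, and all other values are preserved.
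2. For each requirement $x_j=b$ in $\gamma_r$, go to the level of $(j,b)$. If $b=0$, apply $\mathsf{EEWW}$, which makes room $1$ of $G_j$ vacant. If $b=1$, apply $\mathsf{WWEE}$, which makes room $2$ vacant.

The resulting configuration is resting and represents the assignment after the step. Once all steps have been simulated, we go to height $H$. The tokens have kept their order, so every robot is on its goal. ◀

It remains to bound the size of $\mathcal I$. It has $6n+4$ robots, and each maze has at most seven columns and $3m+4$ rows. Clearly, it can be computed in polynomial time. Together with Lemmas 9 and 13, this proves Theorem 7.

## 5 Hardness Persists Next to the Corner

By Proposition 6, SMS is trivial when the common goal is a corner of the board. We now show that this fails as soon as the goal is moved by one cell. As in the proposition, the starts may differ between mazes.

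**Theorem 14.** *SMS is PSPACE-complete even when all mazes are contained in one rectangle with $14$ columns, and every goal is the cell immediately west of its north-east corner.*

The proof relies on the fact that only collisions of critical pairs matter. We give each critical pair its own copy of its maze, with an exit that leads its two robots to adjacent cells in the top row.

*Proof.* We start from the instance $\mathcal I$ of Section 4.3.

**Construction.** Let $P$ be a critical pair with maze $M$ and goals $c=(x,y)$ and $c'=(x',y')$. We name the goals so that one of the following holds.

- $P$ is *vertical*: $c'=(x,y+1)$. In this case, let $e=x+6$.
- $P$ is *horizontal*: $y'=y$ and $1\le x'-x\le4$. In this case, let $e=x+7$.

Let $t=y'+3$, so that $t\in\{H+3,H+4\}$, and define
$$M_P=M\ \cup\ \big(\{x,x'\}\times[H+2,t]\big)\ \cup\ \big([x,e]\times\{t\}\big).$$
Columns $x$ and $x'$ of $M$ are free up to height $H+1$, so $M_P$ is connected. We place copies of the two robots of $P$ in $M_P$, with their original starts. The copy of the robot with goal $c$ receives the goal $(e-1,t)$, and the other copy receives $(e,t)$. Let $\mathcal I'$ consist of these robots, for all critical pairs $P$.

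The cell $(e,t)$ is the north-east corner of the bounding box of $M_P$. This box has at most $13$ columns and at most $H+5$ rows. Translate each robot, together with its maze, so that its goal is $(0,0)$. All mazes then lie in $[-12,1]\times[-H-4,0]$, as the theorem requires. Translation does not affect solvability, so we continue to use the original coordinates.

**From $\mathcal I$ to $\mathcal I'$.** Suppose that $w$ solves $\mathcal I$. By Lemmas 10 and 11, no robot attempts to move above height $H+1$ during $w$. Hence $w$ takes the two robots in $M_P$ to $c$ and $c'$. We claim that $w\,\mathsf N^3\,\mathsf E\,\mathsf N\,\mathsf E^5$ solves $\mathcal I'$.

If $P$ is vertical, then $\mathsf N^3$ takes its robots to $(x,t-1)$ and $(x,t)$. The move $\mathsf E$ advances only the upper robot, and the following $\mathsf N$ advances only the lower one. They now stand on $(x,t)$ and $(x+1,t)$, and $\mathsf E^5$ takes them to their goals.

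If $P$ is horizontal, then $\mathsf N^3$ takes both robots to row $t$, and the later $\mathsf N$ has no effect. The six moves $\mathsf E$ take the western robot to column $x+6=e-1$. They take the eastern robot to column $\min(x'+6,e)=e$.

**From $\mathcal I'$ to $\mathcal I$.** Suppose that $w$ solves $\mathcal I'$. Let $u$ be the longest prefix of $w$ along which $Y$ never exceeds $H$. We claim that $u$ is clean, and that throughout $u$ every robot of $\mathcal I'$ stands on the same cell as its original in $\mathcal I$.

Assume that this holds for $u'$, and let $u'a$ be a prefix of $u$. By Lemmas 10 and 11, every robot is at height $Y(u')$ or $Y(u')+1$. The added cells have height at least $H+2$. A robot could therefore enter one only if $a=\mathsf N$ and $Y(u')=H$, which the choice of $u$ excludes. Thus, $a$ has the same effect in both instances. If a critical pair $P$ collided, so would the two robots in $M_P$, contrary to Observation 4. The claim follows by induction.

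The goals of $\mathcal I'$ lie above height $H+1$, so $u\ne w$. Consequently, $Y(u)=H$ and the next move of $w$ is $\mathsf N$. By Lemma 10, the control robots are on their goals in $\mathcal I$ after $u$.

Now consider a token, and let $P$ be the pair of its two robots. After $u$ they stand at heights $H$ and $H+1$. The only free cell of $M_P$ at height $H+2$ is in the goal column of this token. If the token stood in another column, the next move would cause a collision by Observation 5. Hence every token is on its goal, and $u$ solves $\mathcal I$.

We conclude that $\mathcal I'$ is solvable if and only if $\mathcal I$ is. The construction takes polynomial time, and membership in PSPACE follows from Theorem 7. ◀

## 6 Discussion, Extensions and Future Work

We have shown that walls alone make simultaneous maze solving PSPACE-complete, and that the guarantee provided by a corner goal disappears one cell away from the corner. We close with two consequences of the construction and some remaining questions.

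**Length of solutions.** Shortest solutions need not have polynomial length, even when all mazes are narrow.

**Corollary 15.** *For every $n\ge1$ there is a solvable instance with $6n+4$ robots, whose mazes have at most $7$ columns and $9n+4$ rows, such that every solving word has length at least $2^n-1$.*

*Proof.* We use the flip system of the classical Chinese rings puzzle. Rule $1$ flips $x_1$ and has an empty guard. For $i>1$, rule $i$ flips $x_i$ when $x_{i-1}=1$ and $x_1=\dots=x_{i-2}=0$.

The graph of steps is a path through all $2^n$ assignments, with endpoints $0^n$ and $0^{n-1}1$. This is clear for $n=1$. For $n>1$, the graph consists of two copies of the graph for $n-1$, one for each value of $x_n$. Rule $n$ joins these copies at their endpoints $0^{n-2}1$, which proves the assertion by induction.

Apply Lemma 13 with $\alpha=0^n$ and $\beta=0^{n-1}1$. Here $m=3n$, so the mazes have $9n+4$ rows. ◀

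**A single maze.** In the swarm interpretation, all particles share one environment and may be indistinguishable. The problem remains hard in this form.

**Corollary 16.** *Given one maze $M$ and sets $A,B\subseteq M$ with $|A|=|B|$, it is PSPACE-complete to decide whether some word $w$ satisfies $\{\delta_M(c,w)\mid c\in A\}=B$. Moreover, SMS is PSPACE-complete when all robots have the same maze.*

*Proof.* Membership follows as in Theorem 7. For hardness, place $C,G_1,\dots,G_n$ side by side at the same heights, separated by columns of walls. Add one free cell at height $H+2$ above column $0$ of each of them, and join these cells by a row at height $H+3$. Let $A$ be the set of starts and $B$ the set of goals.

No added cell belongs to a free $2\times2$ square. The proof of Lemma 10 is therefore unchanged, and so is the proof of Lemma 11. Thus, under a clean word, no robot enters an added cell and all robots move as in $\mathcal I$. The same argument shows that a word solving $\mathcal I$ also takes every robot to its goal in the new maze.

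Conversely, a word that maps $A$ onto $B$ causes no collision, since $|A|=|B|$. It is therefore clean. Every robot stays in its own part of the maze, the control square moves rigidly, and the tokens keep their order. Hence each robot ends on its own goal, and the word solves $\mathcal I$. Both assertions now follow from Lemma 13. ◀

**Restricted shapes.** Our construction uses free $2\times2$ squares in the control maze and in the doors. We do not know the complexity of SMS when every maze is a tree or a simple path. It would also be interesting to find the smallest number of columns for which the problem is PSPACE-hard.

**Corner goals.** Proposition 6 guarantees a word that ends at the corner in every maze on a given board, but its proof gives no polynomial bound on the length. Our lower bound does not apply there, because it needs colliding robots to have distinct goals. Whether such words can always be short is a natural next question.

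## A Proof of Proposition 6

Suppose that there are $k$ robots and that the rectangle has $q$ cells. Let $\lambda=2kq$. Choose moves independently, giving each of $\mathsf N,\mathsf E$ probability $\lambda/(2\lambda+2)$ and each of $\mathsf S,\mathsf W$ probability $1/(2\lambda+2)$.

In each maze, the position of the robot is a finite Markov chain. It is irreducible because the maze is connected. It is aperiodic because $\mathsf N$ has no effect at the goal. The weights $\lambda^{x+y}$ satisfy detailed balance, so the stationary probability of a cell $(x,y)$ is proportional to this weight.

Every other cell has at most $1/\lambda$ times the weight of the goal. The stationary probability of being off the goal is therefore at most $q/\lambda=1/(2k)$. For a sufficiently long random word, each robot thus ends off its goal with probability less than $1/k$. By the union bound, some word leaves all $k$ robots on their goals. ◀
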